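\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sla}{sl}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{CscK metrics on blowups of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the blowup of a projective manifold along any smooth complete intersection in a sufficiently positive linear system admits constant scalar curvature K\"ahler (cscK) metrics, in an explicit range of classes which is optimal up to a constant. The centre may have any codimension, and may in particular be a finite set. For pencils, this extends a theorem of Sj\"ostr\"om Dyrefelt from unspecified small values of the adiabatic parameter to all positive values, with no condition on the singular fibers. Under his weaker positivity hypothesis we give an explicit bound for the parameter, and show that no universal bound exists.
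\end{abstract}

\maketitle

\section{Introduction}

\noindent Many polarized manifolds carry no cscK metric, and one may try to remove the obstruction by blowing up. Sj\"ostr\"om Dyrefelt \cite[Theorem 1.2]{SD} showed that this is always possible. If $H$ is very ample on $X$ and $K_X+H$ is ample, then the blowup $Y$ of the base locus of a general Lefschetz pencil in $|H|$ admits a cscK metric in $F+\epsilon K_{Y/\PP^1}$ for all sufficiently small rational $\epsilon>0$, where $F$ is the fiber class. He asked how small $\epsilon$ has to be, and whether points can serve as the centre in higher dimensions. We answer both questions.

Let $X$ be a smooth complex projective variety of dimension $n\ge2$. For $N>0$, call a line bundle $H$ \emph{$N$-positive} if
\[
H-N\bigl(K_X+(2n+2)A\bigr)
\]
is nef for some very ample $A$. Let $Z\subset X$ be a smooth subscheme of codimension $c$, where $2\le c\le n$, cut out by $c$ sections of $H$. These sections define a morphism
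\[
f:Y:=\Bl_ZX\longrightarrow\PP^{c-1}.
\]
We omit pullbacks from the notation, write $E$ for the exceptional divisor, and set $F:=f^*\mathcal O(1)=H-E$ and $\Theta:=K_{Y/\PP^{c-1}}$.

\begin{thm}\label{thm:A}
There is an integer $N_n$, depending only on $n$, with the following property. If $H$ is $N_n$-positive, then for every $Z$ as above, $Y$ admits a cscK metric in
\[
\Omega_\epsilon:=F+\epsilon\Theta\qquad\text{for every real }\epsilon>0,
\]
and also in $\Theta$ itself.
\end{thm}

No genericity is assumed. For instance, the fibers of $f$ need not be log canonical.

Earlier constructions of cscK metrics on blowups by gluing \cite{AP,Sz,SS,DS} start from a manifold which has, or degenerates to one which has, a canonical metric. They produce classes close to the boundary of the K\"ahler cone, as does the adiabatic argument of \cite{SD}. Explicit ranges of classes were recently obtained in a different setting, that of crepant resolutions of Fano varieties \cite{Cr}.

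Our second result contains Theorem \ref{thm:A}. It covers almost all of the segment of K\"ahler classes joining the fibration $f$ to the blowdown $Y\to X$.

\begin{thm}\label{thm:B}
There is a constant $C_n$, depending only on $n$, with the following property. Let $H$ be $N$-positive, and let $\alpha\in N^1(X)_{\mathbb R}$ be such that $H/N\pm(\alpha-H)$ are nef. Let $t>0$, put $s=t/(1+t)$, and assume that
\[
s^{c-1}\ge C_n/N .
\]
Then $\alpha+tF$ contains a cscK metric in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha=H+K_X/(c-1)$;
\item[(b)] $\alpha=H$ and $c<n$;
\item[(c)] $s^{c-1}(1-s)\ge C_n/N$.
\end{enumerate}
\end{thm}

The lower bound on $s$ has the right order. Moreover, ampleness of $K_X+H$ is not enough for Theorem \ref{thm:A}, although it does give an explicit range.

\begin{thm}\label{thm:C}
\begin{enumerate}
\item Let $(X,A_0)$ be K-unstable and $H=kA_0$, so that $H$ is $N$-positive with $N$ proportional to $k$. There is $\kappa>0$ such that, for $k\gg0$, general $Z$ and $\alpha\in\{H,H+K_X/(c-1)\}$, the class $\alpha+tF$ has no cscK metric if $s^{c-1}\le\kappa/k$.
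\item Let $H$ be very ample with $K_X+H$ ample, and let $Z$ be the base locus of a general Lefschetz pencil in $|H|$. Then $\Omega_\epsilon$ contains a cscK metric for all rational $\epsilon$ with
\[
0<\epsilon<\frac1{n\bigl(2(K_X+H)\cdot H^{n-1}+1\bigr)} .
\]
\item For every $\epsilon_0>0$ there is a surface $(X,H)$ as in \textup{(2)} such that $\Omega_\epsilon$ has no cscK metric for any $\epsilon\ge\epsilon_0$.
\end{enumerate}
\end{thm}

\subsection{Points, curves, and prescribed polarizations}
We record three consequences.

\textbf{a)} Take $c=n$ and $H=N_n(K_X+(2n+2)A)$, which is very ample. The blowup of $X$ in the $H^n$ points of any transverse intersection of $n$ members of $|H|$ has a cscK metric in the integral class $K_X+nH-E$.

\textbf{b)} If $n\ge3$, taking $c=n-1$ shows that it suffices to blow up one smooth connected curve.

\textbf{c)} Let $A_0$ be any polarization and $H=kA_0$. The class $H+tF$ is proportional to $A_0-(s/k)E$, which is K\"ahler exactly for $0<s<1$. If $c<n$, it contains a cscK metric whenever $Ck^{-1/(c-1)}\le s<1$, where $C=C(X,A_0)$. If $c=n$ we obtain the same for $s\le 1-C/k$, and we do not treat the remaining values of $s$.

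We have not computed numerical values for $N_n$ and $C_n$.

\subsection{Comments on the proof}
The argument of \cite{SD} bounds the entropy by the delta invariant, which is too small once the class is not adiabatic. We instead verify the divisorial stability of Boucksom--Jonsson \cite{BJ2}. A divisorial measure gives a concave function $G$ on an Okounkov body, as in \cite{BC,WN}, and we choose the first $c$ coordinates to be the orders of vanishing in the equations of $Z$.

The main point is that the entropy controls derivatives of $G$. Differentiating sections, in the manner of Ein--K\"uchle--Lazarsfeld \cite{EKL}, controls each of the first $c$ partial derivatives. Lifting adjoint sections from $Z$ controls their sum at the same cost; compare \cite{KL} for the use of Nadel vanishing together with Okounkov bodies. Since $E$ has coefficient $c-1<c$ in $K_Y$, this leaves room to spare. We then integrate against a profile modelled on the Calabi ansatz, and conclude by convexity arguments of the kind used in the toric case \cite{Do}. As in \cite{SD}, twisted energies are estimated by Gao Chen's theorem \cite{Ch}.

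\medskip
\noindent\textbf{Outline of the paper.}
Section 2 contains background and the energy estimates. Section 3 proves the lower bounds for the entropy. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section 4, and Theorem \ref{thm:C} in Section 5.

\section{Preliminaries}

\noindent For classes, $\chi\le\chi'$ means that $\chi'-\chi$ is nef. In Sections 2--4, the constants $C$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$. The only exceptions are the Taylor remainders $O(\eps^2)$ and $o(\eps)$. For a class $\chi$ on $X$, we write $\chi=O(w)$ if $-CwH\le\chi\le CwH$.

\subsection{Divisorial stability and cscK metrics}
Let $L$ be an ample class on a smooth projective $n$-fold $Y$. Let $v_1,\dots,v_\ell$ be divisorial valuations, the trivial one being allowed, with log discrepancies $A_Y(v_i)\ge0$. For rational $L$ and $a\in\mathbb R^\ell$, give a section $u$ of $kL$ the weight
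\[
\wt(u)=\min_i\bigl(v_i(u)/k+a_i\bigr).
\]
Let $y(\lambda)L^n$ be the volume of the graded linear series $\{\wt\ge\lambda\}$, and set
\[
\lambda_{\max}=\sup\{y>0\},\qquad J=\int_{-\infty}^{\lambda_{\max}}(1-y)\,d\lambda,\qquad S_L(a)=\lambda_{\max}-J .
\]
Thus $S_L(a)$ is the asymptotic mean weight. For $\lambda<\lambda_{\max}$ we have $yL^n=\vol(L-D_\lambda)$, with $D_\lambda$ an effective divisor on a fixed birational model, and $y^{1/n}$ is concave.

The energy and entropy of a probability measure $\mu=\sum\mu_i\delta_{v_i}$ are
\begin{equation}\label{eq:legendre}
\|\mu\|_L=\max_a\Bigl(S_L(a)-\sum\mu_ia_i\Bigr),\qquad \Ent(\mu)=\sum\mu_iA_Y(v_i);
\end{equation}
see \cite{BJ1,BJ2,MW}. The energy extends to a $C^1$ function of $L$ on the ample cone, homogeneous of degree one \cite{BJ2}. We write $\nabla_\chi\|\mu\|_L$ for its derivative in the direction $\chi$.

\begin{thm}[\cite{CC,Li,BJ2}; \cite{MW} for real classes]\label{thm:div}
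Suppose that there is $\delta>0$ such that $\Ent(\mu)+\nabla_{K_Y}\|\mu\|_L\ge\delta\|\mu\|_L$ for all such $\mu$. Then $L$ contains a cscK metric.
\end{thm}

By \cite{BFJ}, $S_L(a)$ is differentiable in $L$. Hence, if $a$ is a maximizer in \eqref{eq:legendre},
\begin{equation}\label{eq:envelope}
\nabla_\chi\|\mu\|_L=\nabla_\chi S_L(a).
\end{equation}
The function $S_L$ is concave, nondecreasing, and commutes with adding constants. Its supergradients are therefore probability vectors, so every $a$ is a maximizer for some $\mu$.

\begin{lem}\label{lem:crude}
Let $a$ be a maximizer for $\mu$, and let $0\le\chi\le bL$. Then
\[
-nbJ\le\nabla_\chi\|\mu\|_L\le n\frac{\chi\cdot L^{n-1}}{L^n}J .
\]
In particular $\|\mu\|_L\le nJ$. Moreover $\int y(1-y)\,d\lambda\ge J/(2n+1)$.
\end{lem}

\begin{proof}
By \eqref{eq:envelope} and \cite{BFJ},
\[
\nabla_\chi\|\mu\|_L=\frac n{L^n}\int_{-\infty}^{\lambda_{\max}}\lim_P\Bigl((1-y)\chi\cdot L^{n-1}-\chi\cdot(L^{n-1}-P^{n-1})\Bigr)d\lambda,
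\]
where $P$ runs through nef Fujita approximations of $L-D_\lambda$. Since $L-P$ is pseudoeffective, $0\le\chi\cdot(L^{n-1}-P^{n-1})\le b(L^n-P^n)$. This gives the first claim, and $\chi=L$ gives the second.

The function $z=1-y^{1/n}$ is convex and nondecreasing, so it pushes $d\lambda$ forward to a measure with nonincreasing density on $(0,1)$. As $y$ decreases with $z$, the ratio $\int y(1-y)/\int(1-y)$ is at least its value for the constant density, which is $1/(2n+1)$.
\end{proof}

For a $p$-dimensional subvariety $T\subseteq Y$ put $\sla_T(\chi)=p\,\chi\cdot L^{p-1}\cdot T/L^p\cdot T$.

\begin{thm}[{\cite[Theorem 1.1]{Ch}}]\label{thm:chen}
Let $\chi$ be ample and $\delta>0$. If $\sla_Y(\chi)-\sla_T(\chi)\ge\delta(n-p)$ for all $T$, then $\nabla_\chi\|\mu\|_L\ge0$ for all $\mu$.
\end{thm}

The conclusion in \cite{Ch} is uniform J-stability. This gives the inequality for Monge--Amp\`ere measures of test configurations, and the general case follows by density and continuity in the strong topology \cite{BJ2}.

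\subsection{Two elementary inequalities}

\begin{lem}\label{lem:pinch}
Let $M$ be ample on a projective variety of dimension $m\ge1$, and let $bM\le\chi\le(1+\frac1{2m})bM$ with $b>0$. Let $Q$ be a nef class on a birational model with $M-Q$ pseudoeffective, and put $h=Q^m/M^m$. Then, uniformly in $Q$,
\[
\frac{(Q+\eps\chi)^m}{(M+\eps\chi)^m}\ge h+\frac{\eps b}2h(1-h)-O(\eps^2).
\]
\end{lem}

\begin{proof}
The derivative at $\eps=0$ is $m(\chi\cdot Q^{m-1}-h\chi\cdot M^{m-1})/M^m$. Write $\chi=bM+\chi'$. By the Khovanskii--Teissier inequality, $bM$ contributes at least $bm(h^{1-1/m}-h)\ge bh(1-h)$. The class $\chi'$ contributes at least $-mh\,\chi'\cdot(M^{m-1}-Q^{m-1})/M^m\ge-\frac b2h(1-h)$.
\end{proof}

\begin{lem}\label{lem:convex}
Let $\Delta'\subset\Delta\subset\mathbb R^n$ be convex bodies with $|\Delta|\lesssim|\Delta'|$, let $\Psi$ be convex on $\Delta$, and let $z\in\mathbb R$. Then $z-\inf_\Delta\Psi\lesssim|\Delta'|^{-1}\int_{\Delta'}|\Psi-z|$.
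\end{lem}

\begin{proof}
By John's theorem we may assume $B_1\subset\Delta'\subset B_n$. The volume bound then gives $\Delta\subset B_C$. The value and the subgradients at $0$ of the convex function $\Psi-z$ are bounded by $C\int_{B_1}|\Psi-z|$, and $\Psi-z$ lies above its supporting plane at $0$.
\end{proof}

\subsection{Twisted energies on the blowup}
From now on $Y=\Bl_ZX\subset X\times\PP^{c-1}$ and $m=n-c=\dim Z$. We have
\[
K_Y=K_X+(c-1)E,\qquad E=Z\times\PP^{c-1},\qquad F^c=0 .
\]
The class $\alpha+tF$ is ample if $\alpha$ is ample and $t>0$. If $m\ge1$ then $Z$ is connected, and if $m=0$ it consists of $H^n$ points.

\begin{lem}\label{lem:J}
Let $L=\alpha+tF$ with $\frac12H\le\alpha\le2H$ and $t>0$.
\begin{enumerate}
\item We have $0\le \sla_Y(\alpha)-(m+1)\le\frac C{1+t}$ and $\nabla_\alpha\|\mu\|_L\ge-\frac C{1+t}\|\mu\|_L$.
\item If $m\ge1$, $\alpha=H$ and $\pm\chi\le\delta H$, with $\delta$ small in terms of $n$, then $\nabla_{H+\chi}\|\mu\|_L\ge-\frac C{1+t}\|\mu\|_L$.
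\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta$ be $\alpha$ or $H+\chi$. It suffices to show that $\sla_Y(\beta)\ge m+1$ and $\sla_T(\beta)\le m+1+C/(1+t)$ for all $T\subseteq Y$, since Theorem \ref{thm:chen} then applies to $\beta+\frac{C+1}{1+t}L$. The upper bound is clear for $t\le1$, because $\beta\le CL$.

(1) Put $x_j=\alpha^j\cdot F^{p-j}\cdot T$. Then $\sla_T(\alpha)$ is the mean of $j$ for the weights $\binom pjt^{p-j}x_j$. If $T=Y$, then $x_j=0$ for $j\le m$, which gives the lower bound. For any $T$, the relation $H^{m+1}\cdot(H-F)=0$ gives $x_{j+1}\le Cx_j$ for $j\ge m+1$. So for $t\ge1$ the mean of $\max(j,m+1)$ is at most $m+1+C/t$.

(2) After rescaling $\beta$ we may assume $\chi\cdot H^{n-1}=0$. Then $\chi\cdot H^{m-1}\cdot E\equiv0$, as $Z$ is connected. Hence $x'_j=\chi\cdot H^{j-1}\cdot F^{p-j}\cdot T$ equals $x'_m$ for $j\ge m$, and $|x_j'|\le C\delta x_{\min(j,m)}$. In particular $\sla_Y(\chi)=0$. For $t\ge1$ and small $\delta$,
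\[
\sum_j\tbinom pjt^{p-j}j|x_j'|\le\sum_{j\le m}\tbinom pjt^{p-j}x_j .
\]
Thus $\sla_T(\beta)$ is again at most the mean of $\max(j,m+1)$.
\end{proof}

\section{Lower bounds for the entropy}

\subsection{Choice of parameters}
Let $H$ be $N$-positive and put $w=1/N$. Since $K_X+(n+1)A$ is nef, $H$ is ample and $\pm K_X\le wH$. Let $\alpha$ and $t>0$ be rational, with $\pm(\alpha-H)\le wH$, and put $L=\alpha+tF$. We use a rational number $\eta\in(0,1/4)$, small in terms of $n$; no implicit constant depends on $\eta$. Set
\[
\sigma=s^{c-1},\qquad\gamma=\frac\sigma{1+t},\qquad r_0=1-\eta,\qquad\theta=\frac{(c-1)\sigma}{r_0},
\]
and assume that
\begin{equation}\label{eq:small}
w\le\eta^2\sigma .
\end{equation}
For $-t<r\le r_0$ put $\tau=t+r$ and $\alpha_r=\alpha-rH=(1-r)(H+O(\eta))$. Then $L_r:=L-rE=\alpha_r+\tau F$ is ample. For $0\le r\le r_0$,
\begin{equation}\label{eq:vol}
\begin{gathered}
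V(r):=L_r^n\asymp(1-r)^{m+1}(1+t)^{c-1}H^n,\\
\rho(r):=-V'(r)=n\tbinom{n-1}m\tau^{c-1}\alpha_r^m\cdot H^c .
\end{gathered}
\end{equation}
Write $V=V(0)$. We first study, in place of $K_Y$, the nearby class
\[
R=W+(c-1)E,\qquad W=\theta\alpha_{r_0}.
\]
By \eqref{eq:small}, $W-wH$ is ample. Hence so are $W$ and $W-K_X-nA$.

Fix $\mu$ and a maximizer $a$ in \eqref{eq:legendre}. For small rational $\eps\ge0$ put $S_\eps=S_{L+\eps R}\bigl((a_i+\eps A_Y(v_i))_i\bigr)$. By \eqref{eq:legendre},
\begin{equation}\label{eq:start}
\Ent(\mu)+\nabla_R\|\mu\|_L\ge\limsup_{\eps\to0^+}\frac{S_\eps-S_0}\eps .
\end{equation}

\subsection{The concave transform}
Put $\Lambda=\alpha+tH$, and give $u\in H^0(X,k(\Lambda+\eps W))$ the weight
\[
\wt_\eps(u)=\min_i\bigl(v_i(u)/k+a_i-tv_i(E)+\eps A_X(v_i)\bigr).
\]
The sections with $\ord_Zu\ge k(t-(c-1)\eps)$ form $H^0(Y,k(L+\eps R))$. On them $\wt_\eps$ is the weight defining $S_\eps$, because $A_X(v)=A_Y(v)+(c-1)v(E)$.

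Let $\zeta_1,\dots,\zeta_c$ be the equations of $Z$. The initial form of $u$ along $Z$ is a homogeneous polynomial $\sum u_p\zeta^p$ whose coefficients are sections on $Z$. We call the lexicographically least $p$ with $u_p\ne0$ the \emph{exponent} of $u$, and $u_p$ its \emph{leading coefficient}. If $m\ge1$, let $\nu(u)\in\mathbb Z^c\times\mathbb Z^m$ consist of $p$ and the valuation of $u_p$ along a fixed flag on $Z$. If $m=0$, let $\nu(u)=p$, order the points of $Z$, and assign $u$ to the first point at which $u_p\neq0$, following \cite{Tr}.

In this way each connected component $q$ of $Z$ has an Okounkov body $\Delta_{\eps,q}\subset\mathbb R^n$. It carries the concave transform $G_{\eps,q}$, which is the least upper semicontinuous concave function with $G_{\eps,q}(\nu(u)/k)\ge\wt_\eps(u)$ for all $u$ assigned to $q$. Write $x\in\mathbb R^c$ for the first $c$ coordinates and $|x|=\sum x_i$. By \cite{BC}, for almost every $\lambda$,
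\begin{equation}\label{eq:BC}
\vol\{u:\ord_Zu\ge k\tau,\ \wt_\eps(u)\ge\lambda\}=n!\sum_q\bigl|\{|x|\ge\tau,\ G_{\eps,q}\ge\lambda\}\bigr| .
\end{equation}
If $m=0$ the argument of \cite{BC} applies to each $q$ separately, since the dimension of a space of sections is the number of pairs $(q,\nu)$ it realizes.

For the rest of this section we fix $q$ and omit it. We also omit $\eps$ when it is zero. Let $x\in\mathbb R^c_{>0}$ with $|x|=t+r\le t+r_0$. Since $L_r+\eps W$ is ample, Serre vanishing shows that the slice of $\Delta_\eps$ over $x$ is the Okounkov body of $(\alpha_r+\eps W)|_Z$, a point if $m=0$; see \cite[Theorem 4.26]{LM}. Let $g_\eps(x)$ be the mean of $G_\eps$ on this slice, and let $\operatorname{osc}(x)$ be the mean of $|G-g(x)|$ on it for $\eps=0$. We shall use two concavity properties.
\begin{itemize}
\item The function $g$ is concave on each simplex $|x|=\tau$, because the slices over it coincide.
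\item Add a constant to $a$ so that $G_\eps\ge1$. Multiplying sections shows that $G_\eps$ is jointly concave in $\eps$ and its argument. By Brunn--Minkowski,
\begin{equation}\label{eq:BM}
\bigl(g_\eps(x)\,(\alpha_r+\eps W)^m\cdot H^c\bigr)^{1/(m+1)}\ \text{ is concave in }(x,\eps).
\end{equation}
\end{itemize}
All of this remains true slightly beyond $r_0$. In particular $g$ is differentiable almost everywhere, and the right derivative $\dot g(x)$ of $g_\eps(x)$ at $\eps=0$ exists in $(-\infty,+\infty]$.

\subsection{Lifting adjoint sections}
The next lemma is the usual lifting argument by vanishing, with control of all valuations.

\begin{lem}\label{lem:lift}
Let $Y=Y_0\supset\dots\supset Y_c$ be smooth connected projective varieties, each a divisor in the preceding one. Let $M$ be a line bundle and $D$ an effective $\mathbb Q$-divisor on $Y$ with $M-D$ ample. Starting from $(M_0,D_0)=(M,D)$, put
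\[
j_i=\ord_{Y_i}D_{i-1},\quad D_i=(D_{i-1}-j_iY_i)|_{Y_i},\quad M_i=(M_{i-1}-j_iY_i)|_{Y_i}.
\]
Suppose that the $j_i$ are positive integers. Then every nonzero section of $(K_{Y_c}+M_c)\otimes\mathcal J(D_c)$ is the leading coefficient of a section $u$ of $K_Y+M$ with successive orders $j_1-1,\dots,j_c-1$, such that
\begin{equation}\label{eq:lc}
v(u)+A_Y(v)\ge v(D)\quad\text{for all divisorial }v .
\end{equation}
\end{lem}

\begin{proof}
By induction it suffices to lift a section $u_1$ of $K_{Y_1}+M_1$ which satisfies \eqref{eq:lc} for $(Y_1,D_1)$. Write $D=j_1Y_1+D'$. Let $p:Y'\to Y$ be a log resolution, and let $T$ be the strict transform of $Y_1$. For small $\delta>0$, the line bundle
\[
B=K_{Y'}+p^*(M-j_1Y_1)-\lfloor(1-\delta)p^*D'\rfloor
\]
has $H^1(Y',B)=0$ by Kawamata--Viehweg vanishing. Since $u_1$ lies in $\mathcal J((1-\delta)D_1)$, it is a section of $(B+T)|_T$, and so it extends to a section of $B+T$. Multiply the extension by the $(j_1-1)$-st power of the equation of $Y_1$. We obtain an $M$-valued top form $u$ on $Y$ whose divisor on $Y'$ is at least $p^*D$ minus a reduced simple normal crossing divisor. This implies \eqref{eq:lc}.
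\end{proof}

\subsection{Pointwise inequalities}

\begin{prop}\label{prop:point}
We have $g_\eps\ge g-O(\eps^2)$ uniformly on $0<|x|<t+r_0$. For almost every $x$ with $t<|x|<t+r_0$,
\[
\dot g\ge\partial_ig+\tfrac18\operatorname{osc}\quad(1\le i\le c),\qquad\dot g\ge\partial_1g+\dots+\partial_cg .
\]
\end{prop}

\begin{proof}
Let $\xi\in\mathbb Z^c$ be $0$, a basis vector $e_i$, or $\mathbf 1=(1,\dots,1)$, and put $\chi=W+|\xi|H$. If $\xi=0$, let $x$ and $\eps$ be rational. Otherwise assume that $|x|>t$ and $\eps=1/k$, with $k$ large and $k\alpha$, $kt$, $kx$ integral.

Fix $\lambda<\sup G(x,\cdot)$. For large divisible $l$, consider the sections of $l\Lambda$ with exponent $lx$ and weight at least $\lambda$. Their leading coefficients, together with $0$, form a subspace $U_l\subset H^0(Z,l\alpha_r)$. If $m\ge1$, let $\mathfrak a$ be its base ideal and $lQ$ its moving part on a resolution of $\mathfrak a$. We claim that
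\begin{equation}\label{eq:claim}
m!\,\bigl|\{G_\eps(x-\eps\xi,\cdot)\ge\lambda\}\bigr|\ge(Q+\eps\chi)^m .
\end{equation}
If $m=0$, one of the sections considered is assigned to $q$, and the claim is that $G_\eps(x-\eps\xi)\ge\lambda$.

\smallskip
\emph{The cases $\xi=0$ and $\xi=e_i$.} Put $j=\eps l$. It suffices to realize each product of an element of $U_l$ with some $b\in H^0(Z,j\chi)$ as the leading coefficient of a section with exponent $lx-j\xi$ and $\wt_\eps\ge\lambda$. Indeed, these products generate a graded series of volume $(Q+\eps\chi)^m$. For $\xi=0$ we multiply by an extension of $b$ to $X$.

Let $\xi=e_i$. The bundle $T_X\otimes(K_X+nA)=\Omega_X^{n-1}(nA)$ is globally generated, so the $\mathbb Q$-twisted bundle $(T_X\oplus\mathcal O)\langle W\rangle$ is ample. For large divisible $j$, Serre vanishing on its projectivization shows that $H^1(X,\Sym^{j'}T_X\otimes jW)=0$ for all $j'\le j$, and that
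\[
H^0(X,\Sym^jT_X\otimes jW)\longrightarrow H^0(Z,\Sym^jN_{Z/X}\otimes jW)
\]
is onto. Hence there is a differential operator $P:l\Lambda\to l\Lambda+jW$ of order at most $j$ whose symbol normal to $Z$ is $b\,(\partial/\partial\zeta_i)^j$. It acts on initial forms through this symbol, so it changes exponents and leading coefficients as required, up to a nonzero constant.

It remains to check the weight. In local coordinates, $\partial_1u\,dz_1\wedge\dots\wedge dz_n=du\wedge dz_2\wedge\dots\wedge dz_n$. Pulling back to a model on which $v$ appears gives $v(\partial_1u)\ge v(u)-A_X(v)$, and likewise for the other derivatives. Therefore $v(Pu)\ge v(u)-jA_X(v)$, and $\wt_\eps(Pu)\ge\wt_0(u)$.

\smallskip
\emph{The case $\xi=\mathbf 1$.} Use the flag in which $Y_1$ is the component of $E$ over $q$ and $Y_{i+1}=Y_i\cap f^{-1}\{\zeta_i=0\}$. Choose one of the above sections with general leading coefficient, and let $D'\equiv kL$ be $k/l$ times its divisor as a section of $lL$. Its successive orders are the positive integers $kr,kx_1,\dots,kx_{c-1}$, and $v_i(D')\ge k(\lambda-a_i)$.

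Since $x$ lies in the interior of the region described above, there is an effective $\mathbb Q$-divisor $D''\equiv k'L$, with $k'<k$, which has these same orders over every component of $Z$. Apply Lemma \ref{lem:lift} to
\[
M=kL+nA,\qquad D=(1-\delta)D'+\delta D'',
\]
with $\delta$ small. It produces sections $u$ of $K_X+k\Lambda+nA$ with exponent $kx-\mathbf 1$ at $q$. Since the $v_i$ are discrete, \eqref{eq:lc} gives $v_i(u)+A_Y(v_i)\ge k(\lambda-a_i)$, where $u$ is viewed as a section of $K_Y+M$. A product of $j$ such sections with a section of $j(W-K_X-nA)$ is thus a section of $jk(\Lambda+\eps W)$ with $\wt_\eps\ge\lambda$.

If $m=0$, apply \eqref{eq:lc} to monomial valuations with rapidly decreasing weights along the flag over any other point. The orders of $u$ there, increased by $\mathbf 1$, are then lexicographically at least those of $D$. So $u$ is still assigned to $q$, which proves the claim.

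If $m\ge1$, then $\mathcal J(D_c)\supset\mathcal J:=\mathcal J(\mathfrak a^{k/l})$ for small $\delta$. So all sections of $(K_Z+k\alpha_r+nA)\otimes\mathcal J$ occur as leading coefficients. This sheaf is globally generated, by Nadel vanishing and Castelnuovo--Mumford regularity. Subadditivity gives $\mathfrak a^k\subset\mathcal J^l$; see \cite[Chapter 9]{La} for these facts. Hence the moving part is $kQ+K_Z+nA$ plus an effective divisor. As $K_Z=(K_X+cH)|_Z$, the products above give a series of volume at least $(kQ+\chi)^m$. This proves \eqref{eq:claim}.

\smallskip
\emph{Conclusion.} Suppose $m\ge1$, and let $h(\lambda)$ be the proportion of the slice over $x$ on which $G>\lambda$. The Okounkov body of $U_\bullet$ contains this set, so by Fujita approximation \cite[\S3]{LM} we have $\limsup_lQ^m\ge h\,(\alpha_r|_Z)^m$. Scaling $Q$ down if necessary, we may assume equality. Both $\chi$ and $\alpha_r$ are multiples of classes $H+O(\eta)$, so Lemma \ref{lem:pinch} applies, with $b\ge1/2$ if $\xi\ne0$. Integrate in $\lambda$, and note that $2\int h(1-h)\,d\lambda$ is the mean of $|G(x,z)-G(x,z')|$, which is at least $\operatorname{osc}(x)$. We get the first assertion and, for $\xi\ne0$,
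\begin{equation}\label{eq:lattice}
g_\eps(x-\eps\xi)\ge g(x)+\tfrac\eps8\operatorname{osc}(x)-O(\eps^2).
\end{equation}
For $m=0$ these are immediate from the claim, as $\operatorname{osc}=0$.

Finally let $g$ be differentiable at $x$, with $\dot g(x)<\infty$. Directional derivatives of a concave function are superadditive, so \eqref{eq:BM} gives
\[
g_\eps(x+\eps z)\le g(x)+\eps\bigl(\dot g(x)+z\cdot\nabla g(x)\bigr)+o(\eps)
\]
uniformly for bounded $z$. Apply \eqref{eq:lattice} at a point of $\eps\mathbb Z^c$ nearest to $x$ and let $k\to\infty$. Since $\operatorname{osc}$ is continuous, $\dot g\ge\xi\cdot\nabla g+\operatorname{osc}/8$.
\end{proof}

\subsection{Averaging over simplices}
Put $\Psi=\lambda_{\max}-G$. This function is convex, and nonnegative where $|x|\ge t$. Let $\psi(r)$ and $\omega(r)$ be the means of $\Psi$ and of $|\Psi-\psi(r)|$ on $\Delta\cap\{|x|=t+r\}$. Let $I(r)$ be the mean of $\dot g$ on the simplex $|x|=t+r$. By \eqref{eq:BM} along rays, $\psi$ is Lipschitz near $[0,r_0]$, and $-\psi'$ is the mean of $(x/\tau)\cdot\nabla g$.

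\begin{cor}\label{cor:radial}
For almost every $r\in(0,r_0)$ and every $\varphi\in[0,c-1]$,
\[
I\ge-\varphi\psi'+\frac\varphi{c^2}\Bigl(|\psi'|+\frac\omega{8(1+t)}\Bigr).
\]
\end{cor}

\begin{proof}
If $|x'|=|x|=\tau$, concavity gives $x'\cdot\nabla g(x)\ge x\cdot\nabla g(x)+g(x')-g(x)$. First take $x'=(\tau/c)\mathbf 1$. By Jensen's inequality $g(x')$ is at least the mean $\bar g$ of $g$, so Proposition \ref{prop:point} yields
\[
I\ge-c\psi' .
\]
Next use $\max_i\partial_ig\ge(x'/\tau)\cdot\nabla g$, and take the supremum over $x'$. The mean of $|g-\bar g|$ is at most $2(\sup g-\bar g)$, and $\tau\le1+t$. Hence
\[
I\ge-\psi'+\omega/(8(1+t)).
\]
Put $b=\varphi/c^2$, and combine these two inequalities with the weights $(\varphi-b-b\operatorname{sgn}\psi')/c$ and $b$. The weights are nonnegative with sum at most $1$, and $I\ge0$.
\end{proof}

\section{Existence of cscK metrics on the blowup}

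\noindent We keep the notation of Section 3 and restore the index $q$. Brackets $\langle\cdot\rangle$ denote the average over $q$, and now $\psi=\langle\psi_q\rangle$. Let $\psi_{\rm top}$ be the mean of $\Psi$ over the part $|x|\ge t+r_0$ of all the bodies. By \eqref{eq:BC},
\begin{equation}\label{eq:VJ}
VJ=\int_0^{r_0}\psi\rho\,dr+V(r_0)\psi_{\rm top}.
\end{equation}

\subsection{The profile}
Put $\rho_0(r)=\tau^{c-1}(r_0-r)^m$ and
\[
\varphi(r)=\frac{b_0}{\rho_0(r)}\int_r^{r_0}\rho_0 ,
\]
where $b_0$ is chosen so that $\varphi(0)=c-1$. Since $\rho_0$ is log-concave, $\varphi$ decreases to $\varphi(r_0)=0$. Let $\partial_W$ denote the derivative as $\alpha$ moves in the direction $W$, and define
\[
b(r)=\frac{-(\varphi\rho)'+\partial_W\rho}\rho,\qquad b_{\rm top}=\frac{\partial_WV(r_0)}{V(r_0)},\qquad b_R=\frac{nR\cdot L^{n-1}}V .
\]

\begin{lem}\label{lem:profile}
For small $\eta$ we have $b(r)\le b_R+C\eta\gamma$ and $b_{\rm top}\le b_R-\gamma/4$. Moreover $\varphi\gtrsim\sigma$ on $[0,1/2]$, and $\varphi(r)\rho(r)\gtrsim\sigma\int_r^{r_0}\rho$ on $[0,r_0]$.
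\end{lem}

\begin{proof}
Let $\varkappa(r)$ be the mean of $(\tau/(1+t))^{c-1}$ on $[r,r_0]$ for the density proportional to $(r_0-\cdot)^m$. Then $\varkappa(r)\asymp1$ and $\frac1{2(1+t)}\le1-\varkappa(0)\le\frac{c-1}{1+t}$. From the definitions,
\begin{equation}\label{eq:phi}
b_0=\frac{(m+1)\theta}{\varkappa(0)},\qquad\frac{\varphi(r)}{r_0-r}=\theta\,\frac{\varkappa(r)}{\varkappa(0)}\Bigl(\frac{1+t}\tau\Bigr)^{c-1}\ge\theta .
\end{equation}
This gives the last two assertions, since $\alpha_r^m\cdot H^c$ is nonincreasing. It also gives $\gamma/2\le b_0-(m+1)\theta\le C\gamma$. Lemma \ref{lem:J}(1), applied to $L_{r_0}/\eta$, shows that $b_{\rm top}=(m+1)\theta+O(\eta\gamma)$.

If $m=0$ then $b(r)=b_0$. If $m\ge1$, differentiating \eqref{eq:vol} and using $-(\varphi\rho_0)'=b_0\rho_0$ gives
\[
b_0-b(r)=m\Bigl(\frac\varphi{r_0-r}-\theta\Bigr)\frac{\alpha_{r_0}\cdot\alpha_r^{m-1}\cdot H^c}{\alpha_r^m\cdot H^c}\ge0 .
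\]
The last factor is $O(\eta/(1-r))$. By \eqref{eq:phi}, $\tau^{c-1}$ times the middle factor is at most $\theta(1+t)^{c-1}(\varkappa(0)^{-1}-\sigma)\lesssim\gamma(1+t)^{c-1}$. Hence $\int_0^{r_0}(b_0-b)\rho\lesssim\eta\gamma V$.

Integrating the definition of $b$ gives $b_RV=\int_0^{r_0}b\rho+b_{\rm top}V(r_0)$. Since $V(r_0)\lesssim\eta V$, we conclude that $b_R=b_0+O(\eta\gamma)$. The first two assertions follow.
\end{proof}

\subsection{Comparing the components of the centre}
The entropy bounds control the oscillation of $\Psi$ on each body. If $Z$ is finite, we must also exclude that $\Psi$ is close to different constants on different bodies. Let $\ell_q\ge0$ be the infimum of $\Psi_q$ on $\Delta_q\cap\{|x|\ge t\}$, and put
\[
\mathcal G=\frac1V\Bigl(\int_0^{r_0}\langle\psi_q-\ell_q\rangle\rho\,dr+V(r_0)\psi_{\rm top}\Bigr).
\]

\begin{lem}\label{lem:connect}
For small $\eta$ we have $J\lesssim\mathcal G$.
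\end{lem}

\begin{proof}
If $m\ge1$, then $\ell_q=0$ and $\mathcal G=J$. So let $m=0$. For $z>0$, let $\vartheta(z)$ be the proportion of points $q$ with $\ell_q>z$. Let $y_r(z)$ be the proportion of the part $|x|\ge t+r$ of all the bodies on which $\Psi\le z$. The bodies coincide over $t\le|x|\le t+r_0$. Also $V(r_0)\lesssim\eta V$, and $\langle\ell_q\rangle\le2J$ by \eqref{eq:VJ}. It follows that
\begin{equation}\label{eq:close}
\int_0^\infty|1-y_r-\vartheta|\,dz\le\frac V{V(r)}(\mathcal G+C\eta J),\qquad0\le r<r_0 .
\end{equation}

Fix $K>1$ and $r$ with $\kappa:=V(r)/V\le1/2$, and put $p=y_r^{1/n}$. Take $z$ at which $p$ is positive and differentiable. Let $\Phi(z')$ be the volume of the series of sections of $kL$ which have weight at least $\lambda_{\max}-z'$ and vanish to order $kr$ along the exceptional divisors over the points with $\ell_q\le z$.

If $z'\le z$, such a section vanishes to order $kr$ along all of $E$. Otherwise it would be assigned to a point with $\ell_q>z$, which its weight forbids. Thus $\Phi(z')=V(r)y_r(z')$ for $z'\le z$. On the other hand, counting linear conditions gives
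\[
\Phi(Kz)\ge V(r)+\vartheta(z)\bigl(V-V(r)\bigr)-V\bigl(1-y_0(Kz)\bigr).
\]
The function $\Phi^{1/n}$ is concave where it is positive, so $\Phi(Kz)\le V(r)(1+Kzp'(z))^n$. For $1\le 1+\xi\le1/\kappa$ we have $(1+\xi)^{1/n}-1\ge\kappa^{1-1/n}\xi/n$. Together these give
\[
\tfrac12\vartheta(z)\le1-y_0(Kz)+nK\kappa^{1/n}zp'(z).
\]
Integrating over $\{y_r>0\}$, and using $\int zp'\le\int(1-p)\le\int(1-y_r)$, we obtain
\[
\int\vartheta y_r\,dz\le\frac{2J}K+2nK\kappa^{1/n}\int(1-y_r)\,dz .
\]
Put $\mathcal E=(\mathcal G+C\eta J)/\kappa$. By \eqref{eq:close} and Lemma \ref{lem:crude}, the left side is at least $J/(2n+1)-3\mathcal E$, and the last integral is at most $J+2\mathcal E$. Recall that $\kappa\asymp1-r$. The lemma follows on choosing first $K$ large, then $1-r$ small, and then $\eta$ small, all in terms of $n$.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{prop:main}
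For small $\eta$, condition \eqref{eq:small} implies
\[
\Ent(\mu)+\nabla_R\|\mu\|_L\gtrsim\gamma J .
\]
\end{prop}

\begin{proof}
By \eqref{eq:BC},
\[
(L+\eps R)^n(S_\eps-\lambda_{\max})=n!\sum_q\int_{|x|\ge t-(c-1)\eps}(G_{\eps,q}-\lambda_{\max}).
\]
We bound the lower right derivative of the right side at $\eps=0$, treating three regions separately.

By the first assertion of Proposition \ref{prop:point}, the region $|x|\le t$ contributes at least $-(c-1)\rho(0)\psi(0)$. By the same assertion and Fatou's lemma, the region $t\le|x|\le t+r_0$ contributes at least $\int_0^{r_0}(\langle I_q\rangle\rho-\psi\,\partial_W\rho)\,dr$.

The region $|x|\ge t+r_0$ corresponds to the sections of multiples of $L_{r_0}+\eps W$. On these, $\wt_\eps$ is at least the weight defined by $a_i'=a_i+r_0v_i(E)$, with equality for $\eps=0$. Let $\mu'$ be a measure for which $a'$ is a maximizer with respect to $L_{r_0}$. By \eqref{eq:envelope}, this region contributes at least
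\[
V(r_0)\bigl(-b_{\rm top}\psi_{\rm top}+\nabla_W\|\mu'\|_{L_{r_0}}\bigr).
\]
Lemma \ref{lem:crude} gives $\|\mu'\|_{L_{r_0}}\le n\psi_{\rm top}$. Lemma \ref{lem:J}(1) for $L_{r_0}/\eta$ then gives $\nabla_W\|\mu'\|_{L_{r_0}}\ge-C\eta\gamma\psi_{\rm top}$.

Now insert Corollary \ref{cor:radial} and integrate $-\varphi\psi'\rho$ by parts. The boundary term at $r=0$ cancels the contribution of the first region. With \eqref{eq:start} and \eqref{eq:VJ} we get
\begin{multline*}
V\bigl(\Ent(\mu)+\nabla_R\|\mu\|_L\bigr)\ge\int_0^{r_0}(b_R-b)\psi\rho\,dr+(b_R-b_{\rm top}-C\eta\gamma)V(r_0)\psi_{\rm top}\\
+\frac1{c^2}\int_0^{r_0}\Bigl\langle|\psi_q'|+\frac{\omega_q}{8(1+t)}\Bigr\rangle\varphi\rho\,dr .
\end{multline*}
By Lemma \ref{lem:profile}, the first term is at least $-C\eta\gamma VJ$ and the second is at least $\gamma V(r_0)\psi_{\rm top}/8$. By the same lemma and Fubini's theorem, the third is $\gtrsim\gamma\langle O_q\rangle$, where
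\[
O_q=\int_0^{r_0}|\psi_q-\psi_q(0)|\rho\,dr+\int_0^{1/2}\omega_q\rho\,dr .
\]

Apply Lemma \ref{lem:convex} to the parts $t\le|x|\le t+1/2$ and $|x|\ge t$ of $\Delta_q$. Their volumes are comparable. For $m\ge1$ this follows from \eqref{eq:vol}. For $m=0$ it holds because $L_r\cdot F^{n-1}<0$ when $r>1+w$, so that $|x|\le t+2$ on $\Delta_q$. We obtain $V(\psi_q(0)-\ell_q)\lesssim O_q$, and hence $\int_0^{r_0}(\psi_q-\ell_q)\rho\lesssim O_q$. Altogether,
\[
\Ent(\mu)+\nabla_R\|\mu\|_L\ge C^{-1}\gamma\mathcal G-C\eta\gamma J,
\]
and Lemma \ref{lem:connect} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Take $C_n=4/\eta^2$, and suppose first that $\alpha$ and $t$ are rational. We use only \eqref{eq:small} and, in case (c), the bound $w\le\eta^2\gamma$. Put $\iota=3\sigma\eta$ and write
\[
K_Y=(1-\iota)R-(c-1)\iota F+\beta,\qquad\beta=K_X+(c-1)\iota H-(1-\iota)W .
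\]
Then $\beta=\beta_0H+O(w)$, where $\beta_0=(c-1)\iota-(1-\iota)\theta\eta\asymp\sigma\eta$.

The class $L-(t+\frac12)F=(\alpha-\frac12H)+\frac12E$ is pseudoeffective, so $F\cdot L^{n-1}\lesssim V/(1+t)$. Lemma \ref{lem:crude} gives $\iota\nabla_F\|\mu\|_L\le C\eta\gamma J$.

We claim that $\nabla_\beta\|\mu\|_L\ge-C\eta\gamma J$. In case (b) this is Lemma \ref{lem:J}(2), since $\beta=\beta_0(H+O(\eta))$. In the other two cases it follows from Lemmas \ref{lem:J}(1) and \ref{lem:crude}, once we know that $\beta=\beta_0\alpha+O(\eta^2\gamma)$. In case (c) this is clear. In case (a) we have $K_X=(c-1)(\alpha-H)$ and $W=\theta\alpha-(c-1)\sigma H$, so
\[
\beta=\beta_0\alpha+(1-\iota)(1-\sigma)K_X ,
\]
and $(1-\sigma)w\lesssim w/(1+t)\le\eta^2\gamma$.

Since $\Ent(\mu)\ge0$, Proposition \ref{prop:main} now gives, for small $\eta$,
\[
\Ent(\mu)+\nabla_{K_Y}\|\mu\|_L\gtrsim\gamma J\gtrsim\gamma\|\mu\|_L .
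\]
A real pair $(\alpha,t)$ is a limit of rational pairs for which this argument works with $w=2/N$. By continuity the inequality between the outer terms persists, and Theorem \ref{thm:div} applies. \qed

\subsection{Proof of Theorem \ref{thm:A}}
Let $\alpha=H+K_X/(c-1)$. Then $\Theta=K_Y+cF=(c-1)\alpha+F$. So $\Theta$ and all the $\Omega_\epsilon$ are proportional to classes $\alpha+tF$ with $t\ge1/(c-1)$, and for these $s\ge1/n$. Theorem \ref{thm:B}(a) applies as soon as $N_n\ge n^{n-1}C_n$. \qed

\section{Sharpness, and pencils of lower positivity}

\noindent We prove the three parts of Theorem \ref{thm:C}. Recall that a K\"ahler class containing a cscK metric is K-semistable \cite{DR,SD18}.

\subsection{Small exceptional divisors}
For a smooth compactified test configuration, write
\[
\mathrm{DF}(\mathcal X,\mathcal A)=K_{\mathcal X/\PP^1}\cdot\mathcal A^n-\frac n{n+1}\frac{K_X\cdot A_0^{n-1}}{A_0^n}\mathcal A^{n+1}.
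\]
After resolving and perturbing, $(X,A_0)$ has a smooth relatively ample test configuration dominating $X\times\PP^1$ with $\mathrm{DF}<0$. For general $Z$, the preimage of $Z$ in $\mathcal X$ is smooth of codimension $c$. Its blowup $\mathcal Y\subset\mathcal X\times\PP^{c-1}$, with $\mathcal L=k\mathcal A+(\alpha-H)+tF$, is a test configuration for $(Y,\alpha+tF)$ when $k\gg0$.

Under the blowdown, $F^j$ pushes forward to $H^j$ for $j<c$. The class $E\cdot F^j$ pushes forward to $H^c$ for $j=c-1$, and to $0$ otherwise. Hence, for $t\le1$,
\[
k^{-n}\mathrm{DF}(\mathcal Y,\mathcal L)=\mathrm{DF}(\mathcal X,\mathcal A)+O\bigl(k^{-1}+t+kt^{c-1}\bigr),
\]
with a constant depending on $(\mathcal X,\mathcal A)$. This is negative if $k$ is large and $ks^{c-1}$ is small, which proves (1).

\subsection{An effective adiabatic parameter}
Put $B=K_X+H$ and $e=B\cdot H^{n-1}$, so that $\Omega_\epsilon=\epsilon(B+tF)$ with $t=1+1/\epsilon$. By \cite[Propositions 4.4 and 4.6]{SD}, $\Omega_\epsilon$ contains a cscK metric if its delta invariant exceeds $1$.

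The fibers of $f$ are reduced and log canonical. They are also irreducible. For $n\ge3$ they are connected and normal. For $n=2$, a reducible fiber would give a member $C_1+C_2$ of $|H|$ with $C_1\cdot C_2=1$. By the Hodge index theorem one $C_i$ would be a line or a conic. Then $B\cdot C_i=-1$ by adjunction, which is impossible.

Let $D\equiv B+tF$ be an effective $\mathbb Q$-divisor, and let $p$ be a point of a fiber $F_0$. Write $D=aF_0+D'$ with $F_0\not\subset\operatorname{Supp}D'$. Intersecting with $H^{n-1}$ gives $a\le t+e$. Since $H$ is very ample on $F_0$, we have $\operatorname{mult}_pD'\le D'\cdot F_0\cdot H^{n-2}=e$. Thus $F_0$ and $D'/e$ are log canonical at $p$, and by convexity so is $D/(t+2e)$. The delta invariant is at least $\frac{n+1}n$ times the alpha invariant \cite{BlJ}, so
\[
\delta(Y,\Omega_\epsilon)\ge\frac{n+1}{n\epsilon(t+2e)}=\frac{n+1}{n\bigl(1+(2e+1)\epsilon\bigr)} .
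\]
This exceeds $1$ when $\epsilon<1/(n(2e+1))$, which proves (2).

\subsection{Example: there is no universal adiabatic parameter}
Let $h$ and $e$ now denote the hyperplane and exceptional classes on the blowup of $\PP^3$ at a point. For $k\ge3$, let $X$ be a general member of $|(k+3)h-ke|$, and for $M\ge2$ let $H=Mh-e$. Both $H$ and $K_X=(k-1)h-(k-2)e$ are very ample. The plane curve $\Gamma=e\cap X$ satisfies
\[
\Gamma^2=-k,\qquad K_X\cdot\Gamma=k(k-2),\qquad H\cdot\Gamma=k,
\]
and it misses the base locus of a general pencil in $|H|$.

Put $B=K_X+H$ and $L=B+tF$, where $1\le t\le T:=1+1/\epsilon_0$. Then $L\cdot\Gamma=k(k-1+t)$, and $L-a\Gamma$ is ample for $0\le a<M$. Since $K_Y=B-F$,
\[
\varrho:=\frac{K_Y\cdot L}{L^2}=\frac{B^2+(t-1)B\cdot H}{B^2+2tB\cdot H}\longrightarrow\frac t{1+2t}\qquad(M\to\infty),
\]
uniformly in $t$. By \cite{RT}, the deformation to the normal cone of $\Gamma$ with parameter $a$ has Donaldson--Futaki invariant equal to a positive multiple of
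\begin{multline*}
L\cdot\Gamma-\frac a2(K_Y+\Gamma)\cdot\Gamma+\varrho a\Bigl(L\cdot\Gamma-\frac a3\Gamma^2\Bigr)\\
=k\Bigl(k-1+t-\frac a2(k-3)+\varrho a\bigl(k-1+t+\tfrac a3\bigr)\Bigr).
\end{multline*}
Take $a=4(1+2T)$. For $\varrho=t/(1+2t)$, the last bracket is an affine function of $k$ with slope $1-a/(2+4t)\le-1$ and constant term bounded in terms of $T$. Choosing first $k$ and then $M$ large makes the invariant negative for all $t\in[1,T]$. So $\Omega_\epsilon$ is K-unstable for all $\epsilon\ge\epsilon_0$, which proves (3).

\end{document}
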